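# Ideal nonreciprocal transmission through graded saturable cubic-quintic defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering by a saturable cubic-quintic defect in a linear chain is studied analytically. When the saturation amplitudes of its $N$ nonlinear sites are suitably graded, the defect becomes an ideal diode for long waves. Forward transmission tends to one and backward transmission to zero, uniformly over a window of incident intensities. The ratio between the ends of this window can approach $N^2$, which is optimal for the class of defects considered. The diode action is also proved for the full time-dependent equation. A dimer can pass more than 95% of a broad Gaussian packet from one side and an arbitrarily small fraction from the other. Longer defects bring the first figure arbitrarily close to 100% over any prescribed range of packet intensities.

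## I. Introduction

A wave diode should pass a signal without loss in one direction and stop it in the other, even when the strength of the signal varies. Reciprocity forbids this in linear, time-reversal-symmetric media. A nonlinear scatterer without mirror symmetry escapes that restriction and needs no external bias.

Lepri and Casati [1] introduced a solvable example, a discrete nonlinear Schrödinger (DNLS) dimer between linear chains. Saturable [2,3] and cubic-quintic [4] versions followed. Wasay, Lyra and Ham [5] combined the two and located regions with both high transmission and strong rectification. Their Gaussian packets still show a trade-off: the transmitted fractions in the two directions are 0.67 and 0.13 in one example, and 0.86 and 0.76 in another. Placing diodes in series improves rectification but lowers transmission [6]. Moreover, stationary states can be unstable [7], typically so at high transmission in a later model with saturable coupling [8]. A stationary calculation alone therefore does not establish diode action.

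A similar trade-off is known for resonators. A single nonlinear resonator whose two switching intensities have ratio $W$ transmits at most $4W/(1+W)^2$ [9], which still constrains recent devices [10]. Coupled resonators can switch at direction-dependent thresholds with little loss [11]. Sounas, Soric and Alù [12] showed that two resonators evade the bound and that additional ones enlarge $W$. Transmission of 95–99% with $W$ near 6.3 dB has since been measured [13].

Here we work with the lattice equation of Ref. [5] and obtain three results. First, transmission and blocking can be made ideal uniformly across an arbitrarily wide intensity window, with *every* forward stationary state transparent. Second, the best window for $N$ nonlinear sites in our class is $N^2$. Third, wave-packets obey the same diode action, with no assumption about stability or branch selection. To our knowledge, none of these has been established before. The mechanism resembles the direction-dependent peeling of patterned adhesives [14]: a wave from one side defeats the sites one at a time, while a wave from the other side must defeat them together.

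Section II presents the model and Section III derives its switching thresholds. Section IV constructs the graded defects and Section V evaluates their rectification. Wave-packets are treated in Section VI, and Section VII concludes.

## II. Saturable cubic-quintic chain with a bleaching defect

The lattice equation is

$$
i\dot\psi_n=-\psi_{n+1}-\psi_{n-1}+\left[V_n+\frac{\gamma_n|\psi_n|^2}{1+\mu|\psi_n|^2}+\frac{\nu_n|\psi_n|^4}{1+\mu|\psi_n|^4}\right]\psi_n, \tag{1}
$$

with $\mu>0$ and $V_n=\gamma_n=\nu_n=0$ outside the defect $1\le n\le M$. We call the defect *bleaching* if $\gamma_n,\nu_n\le0$ and

$$
V_n+\frac{\gamma_n+\nu_n}{\mu}=\frac{w_{n+1}+w_{n-1}}{w_n}-2 \tag{2}
$$

for some $w_n>0$ with $w_n=1$ for $n\le1$ and $n\ge M$. Condition (2) makes the fully saturated defect transparent at wave-number $k\to0$.

The map $\psi_n\to(-1)^n\bar\psi_n$ reverses the signs of $V_n,\gamma_n,\nu_n$ and sends $k$ to $\pi-k$. Our results thus also hold near $k=\pi$ with the signs used in Ref. [5].

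Put $\psi_n=fe^{2it}w_nu_n$, where $f>0$ is a unit of amplitude. Then

$$
iw_n^2\dot u_n=F_{n-1}-F_n+P_n(u_n),\qquad F_n=w_nw_{n+1}(u_{n+1}-u_n), \tag{3}
$$

$$
P_n(u)=\frac{w_n^2}{\mu}\left[\frac{|\gamma_n|}{1+\mu f^2w_n^2|u|^2}+\frac{|\nu_n|}{1+\mu f^4w_n^4|u|^4}\right]u .
$$

One may view $F_n$ as the tension of a spring and $P_n$ as a pinning force. This force is bounded and is $O(1/|u|)$ at large amplitude. Below, $C$ and $c$ denote positive constants independent of $k$.

## III. Switching thresholds and multistability

Consider stationary states $u_ne^{-i\varepsilon t}$, with $\varepsilon(k)=2-2\cos k$. For incidence from the left,

$$
u_n=\begin{cases}R_0e^{ik(n-1)}+Re^{-ik(n-1)},&n\le1,\\ Te^{ik(n-M)},&n\ge M,\end{cases}
$$

and the transmission coefficient is $t_L=|T/R_0|^2$. The coefficient $t_R$ for incidence from the right is defined likewise. We compare the two directions at equal *incident* intensity, measured by the drive

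$$
a=2|R_0|\sin k .
$$

The thresholds come from the static recursion

$$
F_n-F_{n-1}=P_n(u_n),\qquad 1\le n\le M. \tag{4}
$$

Starting from $u_M=y\ge0$ and $F_M=0$, it gives a total force $Q_L(y)=\sum_nP_n(u_n)$. Starting from $u_1=y$ and $F_0=0$, it gives $Q_R(y)$. Both vanish at $y=0$ and as $y\to\infty$. Let $D_L$ and $D_R$ be their maxima.

*For any $\delta>0$ and all sufficiently small $k$,*

$$
\begin{aligned}
a\ge D_L+\delta:&\quad t_L\ge1-Ck^2\ \text{ for every stationary state},\\
\delta\le a\le D_L-\delta:&\quad t_L\le Ck^2\ \text{ for the state of smallest }|T|.
\end{aligned} \tag{5}
$$

*The same holds with $L$ replaced by $R$.*

To prove this, take $T\ge0$ and use the backward map [1]. The stationary equation is $F_n-F_{n-1}=P_n-\varepsilon w_n^2u_n$, with

$$
F_M=(e^{ik}-1)T,\qquad F_0=(1-e^{ik})u_1+2iR_0\sin k .
$$

Since the $P_n$ are bounded, iteration gives $u_n=T+O(1+kT)$ on the defect. Summing the stationary equations, with $Q=\sum_nP_n(u_n)$, yields

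$$
2R_0\sin k=2T\sin k+iQ+O(k+k^2T). \tag{6}
$$

On any bounded range of $T$, the recursion differs from (4) by $O(k)$, so $a=Q_L(T)+O(k)$. Let $y_*$ maximize $Q_L$. By continuity, every $a\le D_L-\delta$ is attained at some $T\le y_*$. There $t_L\le(2y_*\sin k/a)^2$, which proves the second line of (5).

Next choose a constant $y_1$ so large that, for small $k$, $T\ge y_1$ implies $|u_n|\ge T/2$ and $|Q|\le C/T\le\delta/2$. A state with $a\ge D_L+\delta$ must have $T>y_1$. Equation (6) then forces $T\ge c/k$, so $Q=O(k)$ and $R_0=T+O(kT)$. Hence $R=u_1-R_0=O(kT)$. Current conservation, $1-t_L=|R/R_0|^2$, completes the proof.

If $D_L<D_R$, the defect is thus an ideal long-wave diode over an intensity window of ratio $W=(D_R/D_L)^2$.

This ratio is limited by the number $N$ of nonlinear sites. In (4) all forces are nonnegative, and each $u_n$ runs continuously from $0$ to $\infty$ with $y$. Both thresholds therefore lie between $\max_n\sup|P_n|$ and $\sum_n\sup|P_n|$. Every bleaching defect consequently obeys

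$$
W\le N^2. \tag{7}
$$

## IV. Graded asymmetry scenarios

We now construct defects that approach this limit. Let the nonlinear sites be $1=n_1<\dots<n_N$, each purely cubic or purely quintic, with

$$
P_{n_j}(u)=p_j\!\left(\frac{|u|}{b_j}\right)\frac{u}{|u|},\qquad p_j(z)=\frac{2z}{1+z^2}\ \text{ or }\ \frac{4z}{3+z^4}.
$$

Both profiles satisfy

$$
0\le p_j\le\min(1,2z,2/z),\qquad p_j(1)=1,\qquad p_j'\le2,\qquad p_j'>0\ \text{on }[0,1). \tag{8}
$$

We call the defect *graded*, with ratio $\rho>1$, if

$$
b_{j+1}=\rho\, b_j,\qquad d_j\equiv\sum_{n_j\le n<n_{j+1}}\frac1{w_nw_{n+1}}=\frac{b_{j+1}-b_j}{j}. \tag{9}
$$

Direct substitution verifies the following two realizations.

### A. Cubic-quintic dimer

Take $M=N=2$, $w_n\equiv1$ and

$$
\begin{gathered}
\mu=3\rho^4,\qquad V_1=2(\rho-1),\qquad V_2=\frac{4(\rho-1)}{3\rho},\\
\gamma_1=-\mu V_1,\qquad \nu_2=-\mu V_2,\qquad \gamma_2=\nu_1=0 .
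\end{gathered} \tag{10}
$$

With $f=(\rho-1)/(\sqrt3\rho^2)$, this gives $b_1=1/(\rho-1)$, $b_2=\rho b_1$ and $d_1=1$. It is a dimer of the type studied in Ref. [5], with all three on-site parameters asymmetric. The grading arises because the cubic and quintic terms saturate at different amplitudes for the same $\mu$.

### B. Cubic oligomers

For any $N$ and $\mu$, take $M=2N$, $n_j=2j-1$, $b_j=\rho^{j-1}$, $f=\mu^{-1/2}$ and

$$
\gamma_{2j-1}=-2\mu b_j,\qquad w_{2j-1}=\frac1{b_j},\qquad w_{2j}=j\,\frac{\rho+1}{\rho-1}\quad(j<N). \tag{11}
$$

All other nonlinear coefficients vanish, $w_{2N}=1$, and (2) fixes the $V_n$.

## V. Effects of grading on rectification

### A. Long waves

For incidence from the right, start (4) at $u_1=b_1$. Suppose the first $j$ nonlinear sites have amplitudes $b_1,\dots,b_j$. The tension after them is then $j$, and (9) places the next one at $b_j+jd_j=b_{j+1}$. All sites exert their maximal force together, so

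$$
D_R=N. \tag{12}
$$

For incidence from the left, the amplitudes in (4) do not increase with $n$. The numbers $z_j=u_{n_j}/b_j$ therefore obey $z_j\ge\rho z_{j+1}$, and at most one lies in $(\rho^{-1/2},\rho^{1/2})$. By (8), the remaining forces are bounded by two geometric series. Hence

$$
D_L\le1+\frac{4\sqrt\rho}{\rho-1}. \tag{13}
$$

Thus $W\to N^2$ as $\rho\to\infty$, and *the limit (7) is sharp*. Uniformly for $D_L+\delta\le a\le N-\delta$,

$$
t_L=1-O(k^2),\qquad t_R=O(k^2),\qquad \mathcal R\equiv\frac{t_R-t_L}{t_R+t_L}=-1+O(k^2). \tag{14}
$$

Here $t_L$ refers to any state and $t_R$ to the state of smallest $|T|$. At fixed large $|R_0|$, the same window is a band of wave-numbers whose ends have ratio approaching $N$.

A moderate grading already helps. For the dimer with $\rho=4$, write $p=p_2(z_2)\le4z_2/3$. Then $z_1=4z_2+3p\ge6p$, so $Q_L\le p+\min(1,1/3p)\le4/3$ and $W\ge9/4$. A single resonator with this window transmits at most $144/169$.

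### B. Arbitrary wave-number

The stationary performance at a small wave-number $\kappa$ can be transferred to any fixed $k\in(0,\pi)$. Choose a real $h$ such that $\Gamma=1/(h-i\sin k)$ has imaginary part $\sin\kappa$. Give sites $0$ and $M+1$ the linear potential $h-\cos k$.

Eliminating these sites from the stationary form of (1) gives $\psi_{M+1}=\Gamma\psi_M$ and $\psi_0=\Gamma(\psi_1-2iR_0'\sin k)$, where $R_0'$ is the new incident amplitude. Now add $2\cos\kappa-2\cos k$ to $V_1,\dots,V_M$, and a further $\operatorname{Re}\Gamma-\cos\kappa$ to $V_1$ and $V_M$. The equations on $1\le n\le M$ become those of the original defect at wave-number $\kappa$. In either direction, incident and transmitted intensities are both multiplied by $|\Gamma|^2=\sin\kappa/\sin k$, so $t_L$ and $t_R$ are unchanged.

Consequently, *for any $k$, any $\delta>0$ and any $W_0<N^2$, some defect with $N$ nonlinear sites has $t_L\ge1-\delta$ and $t_R\le\delta$ throughout an intensity window of ratio $W_0$.*

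## VI. Propagation of a wave-packet

Let $A(x)\ge0$ be a smooth envelope, positive exactly on an interval whose closure lies in $(0,x_f)$. Assume $A'>0$ between the left end of that interval and the point where $A$ reaches its maximum $a$. At distance $m\ge1$ from the defect, on the input side, take

$$
u(0)=\frac1{2k}A(km/\ell)\,e^{-ikm}, \tag{15}
$$

with $u(0)=0$ elsewhere. Thus $A$ is the local drive and $\ell/k$ is the width of the packet.

We use the slow variables $\tau=k^2t$ and $x=2\tau/\ell$. Let $\mathcal T_L$ and $\mathcal T_R$ be the fractions of the norm in the output chain at $x=x_f$, when the packet has passed.

*Consider a graded defect with $\rho\ge625$, and set $a_*=1+4\rho^{-1/4}$. Suppose $a_*<a<N$, and let $x_*$ be the first point where $A=a_*$. For every $\delta>0$, all sufficiently large $\ell$ and all $k<k_0(\ell)$,*

$$
\mathcal T_R\le Ck^2,\qquad \mathcal T_L\ge\frac{\int_{x_*}^{\infty}A^2dx}{\int_0^\infty A^2dx}-\delta . \tag{16}
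$$

*For a fixed envelope shape, this is uniform for $a$ in compact subsets of $(a_*,N)$.*

Subsections A–F give the proof. Constants $C,c$ may depend on $\ell$, whereas $C'$ and error terms written as powers of $\ell$ are uniform in $\ell$. The symbol $o(1)$ refers to $k\to0$.

### A. Reduction to a driven defect

Let $\chi_m(t)$ be the evolution of (15) when the defect is replaced by a hard wall, $\chi_0=0$. With $A(x)=\int\hat A(\eta)e^{i\eta x}d\eta$ and $k_\eta=k(\eta/\ell-1)$,

$$
\chi_m=\frac ik\int\hat A(\eta)\sin(k_\eta m)\,e^{-i\varepsilon(k_\eta)t}d\eta .
$$

Put $g=\chi_1$. By dominated convergence, uniformly on $0\le x\le x_f$ and with all $\tau$-derivatives,

$$
g\to-ie^{-i\tau}A_\ell(x),\qquad A_\ell(x)=\int\hat A(\eta)\Big(1-\frac\eta\ell\Big)e^{i\eta x-i\eta^2x/2\ell}d\eta . \tag{17}
$$

Here $A_\ell=A+O(1/\ell)$ and $A_\ell'=A'+O(1/\ell)$. Also $g(0)=\dot g(0)=0$ for small $k$.

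Subtract $\chi$ from $u$ on the input chain. The remainder $v$ starts from zero and obeys (3) with an extra term $-g$ at the entrance site. Call the amplitude at that site $v_{\rm in}$, and define

$$
H=\sum_nw_nw_{n+1}|v_{n+1}-v_n|^2+\sum_j2b_j\int_0^{|v_{n_j}|/b_j}p_j(z)\,dz,
$$

$$
E=H-2\operatorname{Re}(\bar gv_{\rm in}),\qquad \mathcal N=\sum_nw_n^2|v_n|^2 .
$$

The equation of motion is $iw_n^2\dot v_n=\partial E/\partial\bar v_n$. Its right side is globally Lipschitz on square-summable sequences, so the solution exists for all times. It satisfies

$$
\dot E=-2\operatorname{Re}(\dot{\bar g}\,v_{\rm in}),\qquad \dot{\mathcal N}=2\operatorname{Im}(\bar g\,v_{\rm in}). \tag{18}
$$

### B. The blocking state

Let $H_D$ be the part of $H$ involving only defect sites. By (8), its Hessian is positive definite on the convex set $\mathcal C=\{|v_{n_j}|<b_j\text{ for all }j\}$. Critical points of $H_D-2\operatorname{Re}(\bar gv_{\rm in})$ are obtained from solutions of (4) with total force $|g|$, multiplied by the phase of $g$.

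- For incidence from the right, $y<b_1$ implies $u_{n_j}<b_j$ for all $j$, by (9). Since $Q_R(b_1)=N$, every $|g|<N$ has a critical point in $\mathcal C$.
- For incidence from the left, the solution stays in $\mathcal C$ until $u_1$ first equals $b_1$, where $Q_L\ge1$. Every $|g|<1$ therefore has one.

This point $v^*(g)$ is the unique minimizer in $\mathcal C$, and it is smooth in $g$ by the implicit function theorem. The minimum value $E^*(g)$ is nonpositive.

Consider an initial time interval on which $|g|$ stays a fixed distance below the relevant limit, $N$ or $1$. Set $\hat v=v^*(g(t))$ on the defect. Extend $\hat v$ by solving the linear equation in each side chain with this boundary value and zero initial data.

The differences $\hat v_{M+m+1}-\hat v_{M+m}$, $m\ge0$, evolve under the half-line operator

$$
(\mathcal LZ)_m=2Z_m-Z_{m+1}-Z_{m-1},\qquad Z_{-1}\equiv Z_0,
$$

with a source $-i\dot{\hat v}_M$ at $m=0$. By the method of images and the standard Bessel asymptotics,

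$$
K(t)\equiv(e^{-it\mathcal L})_{00}=e^{-2it}[J_0(2t)+iJ_1(2t)]=\frac{e^{-i\pi/4}}{\sqrt{\pi t}}+K_1(t). \tag{19}
$$

Both $K_1$ and $\dot K=-ie^{-2it}J_1(2t)/t$ are absolutely integrable on $(0,\infty)$.

Writing $*$ for convolution on $[0,t]$, the boundary tension is $F_M=-K*\dot{\hat v}_M=O(k)$. Its derivative is $-K*\ddot{\hat v}_M=O(k^3)$, and the same bounds hold for $F_0$. The residual $r_n=\partial E/\partial\bar v_n(\hat v)-iw_n^2\dot{\hat v}_n$ is thus supported on the defect, with $r=O(k)$ and $\dot r=O(k^3)$.

The error $\zeta=v-\hat v$ evolves with the Hamiltonian

$$
\mathcal E=H(\hat v+\zeta)-H(\hat v)-dH(\hat v)\zeta+2\operatorname{Re}\sum_n\bar r_n\zeta_n .
$$

Let $|\zeta|$ be the largest error on the defect. While it stays below a small constant, convexity gives $\mathcal E\ge c|\zeta|^2-Ck^2$. Only the pinning terms and $r$ depend explicitly on time, so

$$
\dot{\mathcal E}\le Ck^2|\zeta|^2+Ck^3|\zeta|\le Ck^2(\mathcal E+Ck^2).
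$$

Since $\mathcal E(0)=0$ and $t\le C/k^2$, Gronwall's inequality gives $|\zeta|\le Ck$. By continuity the smallness condition never fails. As $\bar gv^*_{\rm in}$ is real, (18) now yields

$$
\mathcal N\le C/k,\qquad E=E^*(g)+O(k)\le Ck. \tag{20}
$$

For incidence from the right, this holds up to $x_f$. The incident norm is asymptotic to $(\ell/4k^3)\int A^2dx$, which proves $\mathcal T_R\le Ck^2$. From here on the packet comes from the left.

### C. An Abel equation for the defect

As for point nonlinearities in the continuum [15], the side chains can be replaced by an Abel integral. Let $q=\sum_nP_n(v_n)$, so that $|q|\le N$, and define

$$
\Theta(t)=\frac{e^{i\pi/4}}{2\sqrt\pi}\int_0^t\frac{g(t')-q(t')}{\sqrt{t-t'}}\,dt',\qquad B(t)=1+\max_{t'\le t}|\Theta(t')| . \tag{21}
$$

To compare $\Theta$ with $v$, put

$$
\begin{gathered}
S_m=v_{1-m}+v_{M+m},\qquad \lambda=\tfrac12\sum_{n=1}^Mw_n^2,\\
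Z_m=\lambda S_m+(1-\lambda)S_{m+1},\qquad \sigma=\sum_{n=1}^Mw_n^2v_n-\lambda S_0 .
\end{gathered}
$$

The side-chain equations, together with the sum of the defect equations, give exactly

$$
i\frac d{dt}(Z_m+\sigma\delta_{m0})=(\mathcal LZ)_m+(q-g)\delta_{m0}.
$$

Duhamel's formula then gives $Z_0+\sigma=iK*(g-q)-\dot K*\sigma$.

Neighbouring amplitudes differ by $O(\sqrt H)$. Hence $\sigma=O(\sqrt H)$ and $Z_0=2v_n+O(\sqrt H)$ for every defect site. With $H_*=\max_{t'\le t}H$, Eq. (19) implies $|v_n-\Theta|\le C(1+\sqrt{H_*})$.

Since $\int|\dot g|dt\le C$, Eq. (18) also gives $H_*\le C\max_{t'\le t}|v_1|\le C(B+\sqrt{H_*})$. Therefore

$$
H\le CB,\qquad |v_n-\Theta|\le C\sqrt B\quad(1\le n\le M). \tag{22}
$$

The decay of $P_n$ and the boundedness of $g-q$ give two further facts, for a suitable constant $C_0$:

$$
|\Theta|\ge C_0\sqrt B\ \Rightarrow\ |q|\le C/|\Theta|,\qquad\quad |\Theta(t)-\Theta(t')|\le C\sqrt{|t-t'|}. \tag{23}
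$$

### D. Switching

Choose $x_0<x_*<x_1$ on the rising flank, with $\frac12<A(x_0)<1$ and $a_*<A(x_1)<\min(2,a)$. Choose $x_2>x_1$ with $A(x_2)>0$. Let $t_0,t_1,t_2$ be the corresponding times. By (17), $|g|$ increases on $[t_0,t_1]$ and lies between $\frac12$ and $2$ there. By Subsections B and C, $|\Theta|\le C$ up to $t_0$.

Set $\Lambda=k^{-1/4}$. We show that $|\Theta|$ reaches $\Lambda$ by time $t_1$. Suppose it does not. Then (22) bounds $H$ and the defect amplitudes by $C\Lambda$ on $[0,t_1]$.

We first bound $\mathcal N$. On the right chain,

$$
\tilde v(\xi)\equiv\sum_{m\ge1}v_{M+m}\sin m\xi=i\sin\xi\int_0^te^{-i\varepsilon(\xi)(t-t')}v_M(t')\,dt' .
$$

By Plancherel's theorem in the variable $\varepsilon$, modes with $\xi<\xi_0$ carry norm at most $2\xi_0\int|v_M|^2dt\le C\xi_0\Lambda^2/k^2$. The other modes carry at most $C\Lambda^2/\xi_0^2$, because

$$
\frac2\pi\int_0^\pi\varepsilon(\xi)|\tilde v|^2d\xi\le|v_{M+1}|^2+H .
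$$

The left chain is treated identically. Taking $\xi_0=k^{2/3}$ gives $k^2\mathcal N\le Ck^{1/6}$.

Next write $g=|g|e^{i\vartheta}$. On $[t_0,t_1]$, Eq. (18) gives

$$
\frac d{dt}\frac E{|g|}=-\frac{H}{|g|^2}\frac{d|g|}{dt}-\frac{\dot\vartheta}{|g|}\dot{\mathcal N}.
$$

The first term on the right is nonpositive. The factor $\dot\vartheta/|g|$ has size and total variation $O(k^2)$, so the second term integrates by parts to $o(1)$. Together with (20) at $t_0$, this gives $E\le o(1)$. Hence

$$
H\le4X,\qquad X\equiv|v_1|+b_1 . \tag{24}
$$

This inequality allows only one site at a time to exert an appreciable force. There are three cases.

1. If $b_j\ge\sqrt\rho\,X$, use $p_j^2\le4\int_0^zp_j$, which follows from $p_j'\le2$. It gives $|P_{n_j}|^2\le2H/b_j\le8X/b_j$. These sites contribute at most $\sqrt8\rho^{-1/4}/(1-\rho^{-1/2})<3\rho^{-1/4}$ in total.

2. If $b_j\le X/\sqrt\rho$, the Cauchy–Schwarz inequality and (9) give $|v_{n_j}-v_1|^2\le H\sum_{i<j}d_i\le4Xb_j$. Thus $|v_{n_j}|\ge X(1-\rho^{-1/2}-2\rho^{-1/4})\ge X/2$, and $|P_{n_j}|\le4b_j/X$. These sites contribute at most $4\rho^{-1/2}/(1-\rho^{-1})<\rho^{-1/4}$ in total.

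3. At most one site lies in neither class, and it contributes at most $1$.

Therefore $|q|\le a_*$ on $[t_0,t_1]$. But $|g(t_1)|\ge a_*+c$ and $\dot g=O(k^2)$. The integral of $g-q$ over a final interval of length $c/k^2$ thus has modulus of order $k^{-2}$. On the other hand, Abel inversion of (21) gives, for all $t\le t_1$,

$$
\Big|\int_0^t(g-q)\,dt'\Big|=\frac2{\sqrt\pi}\Big|\int_0^t\frac{\Theta(t')\,dt'}{\sqrt{t-t'}}\Big|\le\frac{C\Lambda}{k}.
$$

This is a contradiction. Hence $|\Theta|$ first equals $\Lambda$ at some time $t_s\in(t_0,t_1]$.

### E. Persistence of the transparent state

We must exclude a return to the blocking state. For $s<t$,

$$
\Theta(t)=\int_0^s\Pi(t')\Theta(t')\,dt'+\frac{e^{i\pi/4}}{2\sqrt\pi}\int_s^t\frac{g-q}{\sqrt{t-t'}}\,dt',\qquad \Pi(t')=\frac{1}{\pi(t-t')}\sqrt{\frac{t-s}{s-t'}} . \tag{25}
$$

This follows from $\int_y^s\Pi(t')(t'-y)^{-1/2}dt'=(t-y)^{-1/2}$. The kernel $\Pi$ is positive and has unit integral over $(-\infty,s)$.

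Define $\alpha=e^{-i\pi/4}\bar g/|g|$ on $[t_0,t_1+k^{-2}]$, where $|g|\ge\frac12$, and $\alpha=\alpha(t_0)$ at earlier times. Let $\beta=\operatorname{Re}(\alpha\Theta)$. Since $|\alpha(t)-\alpha(t')|\le\min(2,Ck^2|t-t'|)$,

$$
\int_0^s\Pi(t')\,|\alpha(t)-\alpha(t')|\,dt'\le Ck\sqrt{t-s}.
$$

Suppose that $t_0\le s\le t_s$, that $t-s\le c_1/k^2$ with $c_1$ small, and that $|q|\le\frac18$ on $[s,t]$. Then $\operatorname{Re}[\alpha(t)e^{i\pi/4}(g-q)]\ge\frac14$ on $[s,t]$. Because $k\Lambda\to0$, Eq. (25) gives

$$
\beta(t)\ge\min_{[0,s]}\beta+\tfrac18\sqrt{t-s}. \tag{26}
$$

It follows that $\beta>-\Lambda^{3/4}$ on $[0,t_s]$. Indeed, a first time $t$ with $\beta=-\Lambda^{3/4}$ would exceed $t_0+1$. By (23), $|q|\le\frac18$ on $[t-1,t]$, and (26) with $s=t-1$ would then be violated.

Now let $h=t-t_s$. We claim that $|q|<\Lambda^{-1/2}$ throughout $[t_s,t_2]$. This holds at $t_s$ by (23). By continuity, it suffices to assume $|q|\le\Lambda^{-1/2}$ on $[t_s,t]$ and derive the strict inequality at $t$.

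For $h\le c_1/k^2$, Eqs. (23) and (26) give

$$
|\Theta|\ge\max\big(\Lambda-C\sqrt h,\ \tfrac18\sqrt h-\Lambda^{3/4}\big)\ge c(\Lambda+\sqrt h),
$$

while $B\le C(\Lambda+\sqrt h)$. Hence $|q|\le C/\Lambda$, as required.

For larger $h$, use (25) with $s=t_s$, together with (17):

$$
k\Theta=\frac{e^{-i\pi/4}e^{-i\tau}}{2\sqrt\pi}\int_0^{Y}\frac{e^{iy}}{\sqrt y}A_\ell\Big(x-\frac{2y}\ell\Big)dy+o(1),\qquad Y=k^2h .
$$

The function $y^{-1/2}[A_\ell(x-2y/\ell)-A_\ell(x)]$ is bounded by $C'\sqrt y/\ell$, and its derivative by $C'/(\ell\sqrt y)$. Integrating by parts and using $Y\le\ell x_f/2$, we obtain

$$
k\Theta=\frac{e^{-i\pi/4}e^{-i\tau}}{2\sqrt\pi}\Big[A_\ell(x)\mathcal F(Y)+\min(1,\sqrt Y)\,O(\ell^{-1/2})\Big]+o(1), \tag{27}
$$

where $\mathcal F(Y)=\int_0^Ye^{iy}y^{-1/2}dy$.

This Fresnel integral has positive imaginary part for $Y>0$. It behaves as $2\sqrt Y$ near zero and equals $\sqrt\pi e^{i\pi/4}+O(Y^{-1/2})$ at infinity. Thus $|\mathcal F|\ge\min(1,\sqrt Y)/C'$. Since $A$ has a positive minimum on $[x_0,x_2]$, the first term in the bracket dominates for large $\ell$. We get $|\Theta|\ge c/k$, while $B\le C/k$. Then (23) gives $|q|\le Ck$, which proves the claim.

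### F. Transmitted norm

Take a smooth real envelope $\tilde A$ supported inside $(x_1,x_2)$. On its support $Y\ge\ell/C'$, so (22) and (27) give

$$
kv_M=\tfrac12e^{-i\tau}A(x)+O(\ell^{-1/2})+o(1).
$$

At all other times, (21) and (22) give $|kv_M|\le C'\sqrt\ell+o(1)$.

Let $\tilde\chi$ be the hard-wall wave with envelope $\tilde A$, placed on the output chain. The linear equations imply

$$
\frac d{dt}\sum_{m\ge1}\overline{\tilde\chi_m}\,v_{M+m}=i\,\overline{\tilde\chi_1}\,v_M .
$$

Applying (17) to $\tilde\chi_1$, the overlap at $x_f$ equals

$$
-\frac{\ell}{4k^3}\Big[\int\tilde AA\,dx+O(\ell^{-1/2})+o(1)\Big].
$$

The norm of $\tilde\chi$ is conserved, so the Cauchy–Schwarz inequality gives

$$
\mathcal T_L\ge\frac{\big(\int\tilde AA\,dx\big)^2}{\int\tilde A^2dx\int A^2dx}-O(\ell^{-1/2})-o(1).
$$

Choose $x_1$ near $x_*$, $x_2$ near the end of the packet, and $\tilde A$ close to $A$ in mean square on $(x_1,x_2)$. Taking $\ell$ large and then $k$ small proves (16).

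These choices involve only strict inequalities. They serve, with the same constants, for all peak values near a given $a$. Compactness gives the stated uniformity.

### G. Gaussian packets

Take $A=ae^{-(x-x_c)^2}$, with its tails cut off smoothly and sufficiently far from the center. Equation (16) becomes

$$
\mathcal T_L\ge1-\tfrac12\operatorname{erfc}\sqrt{2\ln(a/a_*)}-\delta\ \ge\ 1-\frac{a_*^2}{2a^2}-\delta,\qquad \mathcal T_R\le Ck^2 . \tag{28}
$$

For the dimer (10), $a/a_*$ can approach $2$, and $\frac12\operatorname{erfc}\sqrt{2\ln2}<0.05$. The dimer therefore achieves $\mathcal T_L>0.95$ with $\mathcal T_R$ arbitrarily small. This compares with $0.67$ and $0.13$ in Ref. [5], for other parameters and narrower packets.

For the oligomer (11), fix any $0<\delta<1$ and $W_0>1$, and take $\rho=625$ and $N\ge2\sqrt{W_0/\delta}$. Apply (28) with tolerance $\delta/2$ to the peaks $a_*/\sqrt\delta\le a\le a_*\sqrt{W_0/\delta}$. One defect, one carrier wave-number and one packet width then give

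$$
\mathcal T_L\ge1-\delta,\qquad \mathcal T_R\le\delta
$$

over a range of packet intensities of ratio $W_0$.

## VII. Summary and conclusion

We have shown that grading the saturation amplitudes removes the trade-off among transmission, rectification and intensity range in the saturable cubic-quintic DNLS chain. With $N$ nonlinear sites, ideal diode action holds over an intensity window whose ratio approaches $N^2$, and no bleaching defect does better at long wavelengths. The stationary performance transfers to any wave-number. For long waves, the time-dependent equation itself selects transmission from one side and reflection from the other.

The results are asymptotic. We have not estimated how small $k$ or how large $\ell$ must be, and the parameters in (11) grow exponentially with $N$. The bound (7) is claimed only for bleaching defects. Equation (6) also shows that a transparent backward state coexists with the blocking one, so (16) relies on the defect being initially unexcited. Like other lossless nonlinear diodes [16,17], the device is meant for signals that arrive from one side at a time. Finding how much of this performance survives with moderate parameters and weak losses is a natural next step.
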